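\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\newcommand{\st}{\,:\,}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dee}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bndry}{\mathrm{b}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[Floating bodies and Fefferman's measure]{A scaling approach to the
floating body formula\\ for Fefferman's measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett's floating body formula for Fefferman's hypersurface measure is false
as stated, already for the ball, because a uniformity condition is missing.
With that condition supplied we prove the formula by a short scaling argument,
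in all dimensions at once and for $C^2$ boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\{\rho<0\}$ be a bounded strictly pseudoconvex domain in $\C^n$
with $C^2$ boundary. Its boundary carries a measure $\sigma$, due to Fefferman
[Fef, p.~259], which in the normalization of [Bar] is determined by
\begin{equation}\label{E:fef}
\sigma\wedge d\rho=4^{n/(n+1)}
\left|\det\begin{pmatrix}\rho&\rho_{z_j}\\
\rho_{\bar z_k}&\rho_{z_j\bar z_k}\end{pmatrix}\right|^{1/(n+1)}\omega,
\end{equation}
$\omega$ being the euclidean volume form.

The counterpart of $\sigma$ in convex geometry is affine surface area. By work
of Blaschke [Bla], Leichtwei{\ss} [Lei], and Sch\"utt and Werner [ScWe], this
area can be read off from the volume that a convex body loses when all of its
caps of volume $\delta$ are cut away. Barrett [Bar] gave a holomorphic version
in which the caps are sublevel sets of moduli of holomorphic functions. Gupta
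has since described $\sigma$ by means of approximating analytic polyhedra in
$\C^2$ [Gup1] and by means of the Bergman kernel [Gup2]. We know of no proof of
Barrett's formula besides the original one.

Barrett's family $P_M(\Omega)$ consists of those $h\in C^3(\bar\Omega)$ for
which
\begin{enumerate}
\item $h|_\Omega$ is holomorphic;
\item the derivatives of $h$ of orders $0,1,2,3$ have modulus at most $M$;
\item $h$ has a zero on $\bndry\Omega$ and none in $\Omega$;
\item $|dh|\ge 1/M$ at every zero of $h$.
\end{enumerate}
(We take $|dh|$ to be the operator norm.) The cap cut out by $h$ at
$z\in\Omega$ is
\[
S(h,z)=\{w\in\Omega\st |h(w)|\le|h(z)|\}.
\]
For $\delta>0$ and $\eps\ge0$ put
\begin{equation}\label{E:def}
\Omega^\eps_{M,\delta}=\bigcup_{h\in P_M(\Omega)}
\{z\in\Omega\st \vol S(h,z)<\delta,\ \ |h(z)|+|dh(z)|>\eps\}.
\end{equation}
This set is open, since $\vol S(h,z)$ is upper semicontinuous in $z$. When
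$\eps=0$ the last condition in \eqref{E:def} holds automatically, and
$\Omega^0_{M,\delta}$ is exactly the set $\Omega_{M,\delta}$ of [Bar].
Theorem~1 of [Bar] asserts that for $C^3$ boundaries, large $M$ and $\eps=0$,
\begin{equation}\label{E:main}
C_n\lim_{\delta\searrow0}
\frac{\vol(\Omega^\eps_{M,\delta})}{\delta^{1/(n+1)}}
=\int_{\bndry\Omega}\sigma,
\qquad
C_n^{\,n+1}=\frac{2^{2n-2}\pi^{n-\frac12}\Gamma(\frac n2)}
{(n+1)\Gamma(\frac{n+1}2)\Gamma(n)}.
\end{equation}

That assertion cannot be proved as it stands, for it is false. It becomes true
as soon as $\eps$ is positive, however small.

\begin{Thm}\label{T:main}
Let $\Omega\subset\C^n$, $n\ge1$, be a bounded strictly pseudoconvex domain
with $C^2$ boundary. There is $M_0(\Omega)$ such that \eqref{E:main} holds
whenever $M\ge M_0(\Omega)$ and $0<\eps<1$.

It also holds for $M\ge M_0(\Omega)$ and $\eps=0$, that is, in Barrett's form,
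if condition {\rm(4)} is replaced by
\begin{enumerate}
\item[$(4^*)$] $|h|+|dh|\ge 1/M$ on $\bar\Omega$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T:ex}
Let $\Omega$ be the unit ball of $\C^n$, $n\ge1$. With the original conditions
{\rm(1)--(4)} and any $M\ge M_1(n)$,
\[
\lim_{\delta\searrow0}
\frac{\vol(\Omega^0_{M,\delta})}{\delta^{1/(n+1)}}=\infty.
\]
\end{Thm}

By compactness, every $h\in P_M(\Omega)$ satisfies $(4^*)$ with some larger
$M$. So the correction discards no function from $\bigcup_M P_M(\Omega)$; it
only makes the nondegeneracy uniform for each fixed $M$.

In \S\ref{S:scale} we express $\sigma$ through a boundary scaling.
Theorem~\ref{T:main} is proved in \S\ref{S:proof} and Theorem~\ref{T:ex} in
\S\ref{S:ex}. The paper ends with some comments, including a comparison with
the argument of [Bar].

The idea is easiest to see when $n=1$. Let $z$ be at distance $t$ from the
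boundary, and suppose that $h'(z)$ is not small. At scale $t$ the function $h$
is then nearly affine, so $S(h,z)$ looks like the part of $\Omega$ in a disk
whose boundary passes through $z$. Since $h$ has no zero in $\Omega$, the disk
has radius at least $t$, and the cap has area at least about $\pi t^2/2$. In
higher dimensions one more observation is needed, namely that the quadratic
terms of $h$ cannot decrease the volume. But where $h$ and $dh$ are both tiny,
condition (2) says almost nothing about the shape of the sublevel sets, and
this is the source of Theorem~\ref{T:ex}.

\section{On Fefferman's measure and boundary scaling}\label{S:scale}

The material of this section is standard. The scaling is Pinchuk's (see the
survey [PSS]), the support functions go back to Henkin and Ram\'irez (see
[HeLe, \S2.4]), and the model cap and its volume are as in [Bar]. All constants
and all $O$ and $o$ terms are uniform in $p\in\bndry\Omega$.

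Take $\rho$ to be $C^2$ and strictly plurisubharmonic near $\bar\Omega$. Let
$\nu_p$ be the inner unit normal and $H_p$ the complex tangent space at $p$.
Taylor's formula reads
\begin{equation}\label{E:taylor}
\frac{\rho(z)}{|d\rho(p)|}=-\Re F_p(z)+L_p(z-p)+o(|z-p|^2),
\end{equation}
where $L_p$ is a positive definite hermitian form and
\[
F_p(z)=\langle z-p,\nu_p\rangle-Q_p(z-p)
\]
is the Levi polynomial, with $Q_p$ a holomorphic quadratic form. In unitary
coordinates with last axis $\nu_p$, the determinant in \eqref{E:fef} has modulus
$\frac14|d\rho(p)|^{n+1}\det(L_p|_{H_p})$. Hence, with $s$ denoting surface
area,
\[
\sigma=f\,s,\qquad f(p)^{n+1}=4^{n-1}\det(L_p|_{H_p}).
\]

Write $w=(w',w_n)\in\C^m\times\C$ with $m=n-1$, and let $e=(0,1)$. Choose a
linear map $A_p:\C^m\to H_p$ with $L_p(A_pw')=|w'|^2$. For $t>0$ define a
polynomial automorphism of $\C^n$ by
\[
\Psi_{p,t}(w)=p+\sqrt t\,A_pw'+t\bigl(w_n+Q_p(A_pw')\bigr)\nu_p .
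\]
Then $\Psi_{p,t}(e)=p+t\nu_p$. As $t\to0$ we have, uniformly on bounded sets,
\begin{equation}\label{E:conv}
\frac{F_p\circ\Psi_{p,t}}{t}\to w_n,\qquad
\frac{\rho\circ\Psi_{p,t}}{t\,|d\rho(p)|}\to|w'|^2-\Re w_n ;
\end{equation}
the first limit follows by substitution, and the second then follows from
\eqref{E:taylor}. In particular, each compact subset of the convex domain
\[
U=\{w\st \Re w_n>|w'|^2\}
\]
lies in $\Psi_{p,t}^{-1}(\Omega)$ for small $t$.

Let $x_+^m$ stand for $x^m$ if $x>0$ and for $0$ otherwise. The model cap
$U\cap\{|w_n|<1\}$ has volume
\begin{equation}\label{E:kappa}
\kappa=\frac{\pi^m}{m!}\int_{|\zeta|<1}(\Re\zeta)_+^m
=\frac{\pi^m}{m!\,(n+1)}\int_{-\pi/2}^{\pi/2}\cos^m\theta\,d\theta
=\frac{C_n^{\,n+1}}{4^{n-1}}.
\end{equation}
The real Jacobian of $\Psi_{p,t}$ is the constant
$t^{n+1}/\det(L_p|_{H_p})$. Thus for measurable $S$,
\begin{equation}\label{E:jac}
\frac{\vol S}{v(p,t)}=\frac{\vol\Psi_{p,t}^{-1}(S)}{\kappa},
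\qquad\text{where}\quad
v(p,t)=\left(\frac{C_nt}{f(p)}\right)^{n+1}.
\end{equation}

Finally, there are functions $h_p$, holomorphic and uniformly bounded on a fixed
neighborhood of $\bar\Omega$, such that
\begin{equation}\label{E:peak}
|h_p(z)|\ge c|z-p|^2\ \text{ on }\bar\Omega,\qquad
h_p(z)=F_p(z)\bigl(1+O(|z-p|)\bigr)\ \text{ near }p.
\end{equation}
We recall their construction. By \eqref{E:taylor} there are $r,c>0$ and a
bounded pseudoconvex neighborhood $\Omega'=\{\rho<\rho_0\}$ of $\bar\Omega$ such
that $\Re F_p\ge c|z-p|^2$ both on $\bar\Omega\cap\{|z-p|\le 2r\}$ and on
$\Omega'\cap\{r\le|z-p|\le2r\}$. Let $\chi$ be a translate of a fixed cutoff
function, equal to $1$ near $\{|z-p|\le r\}$ and supported in $\{|z-p|<2r\}$.
The form $\alpha=\log F_p\;\bar\dee\chi$ is $\bar\dee$-closed on $\Omega'$, and
it and each of its derivatives are uniformly bounded. H\"ormander's theorem
[Hrm, Theorem 4.4.2] solves $\bar\dee u=\alpha$ on $\Omega'$ with
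$\|u\|_{L^2}\le C(\Omega')\|\alpha\|_{L^2}$. Interior estimates for the
Laplacian then bound $u$ in $C^1$ on a fixed neighborhood of $\bar\Omega$. Set
$h_p=F_p^{\,\chi}e^{u(p)-u}$, where $F_p^{\,\chi}$ means $F_p$ inside the shell
$r\le|z-p|\le2r$, $\exp(\chi\log F_p)$ on it, and $1$ outside it. This function
is holomorphic and satisfies \eqref{E:peak}.

Since $|dh_p(p)|=1$, it follows from \eqref{E:peak} and Cauchy's estimates that
all the $h_p$ satisfy (1)--(4) and $(4^*)$ with a single constant
$M_0=M_0(\Omega)\ge1$.

\section{Proof of main theorem}\label{S:proof}

Fix $M\ge M_0$ and $0<\eps<1$. We show that the smallest admissible cap at
$p+t\nu_p$ has volume asymptotic to $v(p,t)$.

\subsection*{An inequality for slices}
If $\phi$ is a holomorphic polynomial on $\C^m$ of degree at most $2$ with
$\phi(0)=0$, and $x$ is real, then
\begin{equation}\label{E:slice}
\vol\{w'\in\C^m\st |w'|^2+\Re\phi(w')<x\}\ \ge\ \frac{\pi^m}{m!}\,x_+^m .
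\end{equation}
We may assume that $m\ge1$ and $x>0$. For a unit vector $u$ and real $y$ write
$|yu|^2+\Re\phi(yu)=q(u)y^2+b(u)y$, and note that $q(u)+q(iu)=2$. Let $\ell(u)$
be the least positive root of $q(u)y^2+b(u)y=x$, or $\infty$ if there is none.
If $\ell(u)$ and $\ell(-u)$ are finite, the two roots are $\ell(u)$ and
$-\ell(-u)$, so $q(u)\ell(u)\ell(-u)=x$. Hence either one of the four numbers
$\ell(i^ku)$ is infinite, or their product is $x^2/(q(u)q(iu))\ge x^2$. In both
cases the mean of the four numbers $\ell(i^ku)^{2m}$ is at least $x^m$, by the
inequality of arithmetic and geometric means. Integration in polar coordinates
gives \eqref{E:slice}.

\subsection*{No cap is too small}
Suppose that $h_j\in P_M(\Omega)$, that $|h_j(z_j)|+|dh_j(z_j)|>\eps$, and that
the caps $S_j=S(h_j,z_j)$ have volumes tending to $0$. We claim that for large
$j$ we can write $z_j=p_j+t_j\nu_{p_j}$ with $t_j\to0$, and that
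\begin{equation}\label{E:lower}
\liminf_{j\to\infty}\frac{\vol S_j}{v(p_j,t_j)}\ge1.
\end{equation}

For each small $r$, the domain $\Omega$ contains a ball of radius $r$ touching
$\bndry\Omega$ at a zero of $h_j$, and $|h_j|\le CMr$ on this ball. For large
$j$ the ball does not fit in $S_j$. Hence $h_j(z_j)\to0$, and so
$|dh_j(z_j)|>\eps/2$ for large $j$. If the $z_j$ accumulated at a point of
$\Omega$, a normal limit of the $h_j$ would vanish there with non-zero
differential, contrary to Hurwitz's theorem. So $z_j$ has the stated form.

Pass to a subsequence realizing the lower limit in \eqref{E:lower}, and put
$\Psi_j=\Psi_{p_j,t_j}$ and $g_j=h_j\circ\Psi_j$. Since
$\Psi_{p,t}(w)=\Psi_{p,1}(\sqrt t\,w',tw_n)$, condition (2) shows that the third
derivatives of $g_j$, and the second derivatives involving $w_n$, are
$O(t_j^{3/2})$ on compact subsets of $U$. Taylor's formula at $e$ gives
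\[
g_j=g_j(e)+T_j+O(t_j^{3/2})
\]
on such subsets. Here $T_j$ lies in the finite-dimensional space of polynomials
\begin{equation}\label{E:poly}
a(w_n-1)+\phi(w'),\qquad a\in\C,\quad \deg\phi\le2,\quad\phi(0)=0 .
\end{equation}
Fix a norm on this space. The derivative of $\Psi_j$ at $e$ multiplies lengths
by at least $ct_j$, and $|dh_j(z_j)|>\eps/2$; therefore $\|T_j\|\ge c'\eps t_j$.
Write
\[
g_j=\lambda_j(r_j+G_j),\qquad\text{with}\quad
|\lambda_j|=\|T_j\|,\quad r_j>0,\quad G_j(e)=0 .
\]
Then $G_j=T_j/\lambda_j+O(t_j^{1/2})$. Along a further subsequence, $G_j$
converges locally uniformly on $U$ to a non-constant polynomial $G$ of the form
\eqref{E:poly}, and $r_j\to r\in[0,\infty]$.

By Hurwitz's theorem $G$ omits the value $-r$ on $U$. But $G(e)=0$, and $G$ maps
the disk $\{(0,w_n)\st|w_n-1|<1\}\subset U$ onto the disk of radius $|a|$ about
$0$. Hence $r>0$ and $r\ge|a|$.

The set $\Psi_j^{-1}(S_j)$ is defined in $\Psi_j^{-1}(\Omega)$ by
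$|r_j+G_j|\le r_j$, that is, by $|G_j|^2/r_j+2\Re G_j\le0$. So for finite
$\eta\in(0,r]$, each point of
\[
D_\eta=\{w\in U\st |G|^2/\eta+2\Re G<0\}=\{w\in U\st|\eta+G|<\eta\}
\]
belongs to $\Psi_j^{-1}(S_j)$ for all large $j$. By Fatou's lemma and
\eqref{E:jac}, it suffices to find such an $\eta$ with $\vol D_\eta\ge\kappa$.

If $a=0$, then $G=\phi(w')$ is an open map taking the value $0$. So $D_\eta$ is
non-empty, open, and invariant under translation of $\Im w_n$, and its volume is
infinite.

If $a\ne0$, take $\eta=|a|$ and replace $w_n$ by $\zeta=w_n+\phi(w')/a$. This
shear preserves volume and turns $D_\eta$ into
\[
\{(w',\zeta)\st |\zeta-\gamma|<1,\ \ |w'|^2+\Re(\phi(w')/a)<\Re\zeta\},
\qquad \gamma=1-|a|/a .
\]
Since $\Re\gamma\ge0$, we get from \eqref{E:slice} and \eqref{E:kappa} that
\[
\vol D_\eta\ge\frac{\pi^m}{m!}\int_{|\zeta-\gamma|<1}(\Re\zeta)_+^m
\ge\frac{\pi^m}{m!}\int_{|\zeta|<1}(\Re\zeta)_+^m=\kappa .
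\]
This proves \eqref{E:lower}.

\subsection*{The bound is attained}
Let $S=S(h_p,p+t\nu_p)$. For $z\in S$ we have $|h_p(z)|\le t+O(t^2)$. By
\eqref{E:peak} this gives $|z-p|=O(\sqrt t)$ and $F_p(z)=O(t)$, hence also
$\langle z-p,\nu_p\rangle=O(t)$. Thus $\Psi_{p,t}^{-1}(S)$ stays in a fixed
bounded set. By \eqref{E:conv} and \eqref{E:peak}, for any $\eta>0$ and all
small $t$ it lies in
\[
\{w\st |w'|^2<\Re w_n+\eta,\ \ |w_n|<1+\eta\}.
\]
The volume of this set tends to $\kappa$ as $\eta\to0$. So by \eqref{E:jac},
\begin{equation}\label{E:upper}
\vol S(h_p,p+t\nu_p)\le(1+o(1))\,v(p,t)\qquad\text{as }t\to0 .
\end{equation}

\subsection*{Collars}
Let $K_\delta=\{p+t\nu_p\st t>0,\ v(p,t)<\delta\}$ be the collar of thickness
$f(p)\delta^{1/(n+1)}/C_n$. For each $\theta>1$ and all small $\delta$,
\begin{equation}\label{E:collar}
K_{\delta/\theta}\subset\Omega^\eps_{M,\delta}\subset K_{\theta\delta}.
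\end{equation}
The first inclusion follows from \eqref{E:upper}, since
$|dh_p(p+t\nu_p)|\to1>\eps$. If the second failed along a sequence
$\delta_j\to0$, we would obtain caps with
$\vol S_j<\delta_j\le v(p_j,t_j)/\theta$, contradicting \eqref{E:lower}.

For small $t$ the map $(p,t)\mapsto p+t\nu_p$ is a $C^1$ diffeomorphism with
Jacobian $1+O(t)$. Therefore
\[
C_n\frac{\vol K_\delta}{\delta^{1/(n+1)}}\to
\int_{\bndry\Omega}f\,s=\int_{\bndry\Omega}\sigma ,
\]
and \eqref{E:main} follows from \eqref{E:collar} on letting $\theta\searrow1$.

The set defined using $(4^*)$ and $\eps=0$ is contained in
$\Omega^{1/(2M)}_{M,\delta}$. It also contains $K_{\delta/\theta}$, because the
$h_p$ satisfy $(4^*)$. So \eqref{E:collar} holds for it too, and the second
statement of the theorem follows. \qed

\section{Proof of Theorem \ref{T:ex}}\label{S:ex}

Let $\B$ be the unit ball. We shall meet conditions (3) and (4) at one boundary
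point, and make $h$ tiny but non-zero near the opposite point, where its
sublevel set will be a thin channel. The channel comes from a classical use of
Runge's theorem.

Fix $0<\tau<1$ and put
\[
E=\{\zeta\st 0\le\Re\zeta<2,\ |\Im\zeta|<\tau\},\qquad
X=\bigl(\{\Re\zeta\ge0\}\setminus E\bigr)\cup\{\infty\}.
\]
The set $X\cup\{1\}$ is compact in the Riemann sphere, and its complement is
connected and contains $-1$. By Runge's theorem, any function holomorphic near
$X\cup\{1\}$ is a uniform limit there of polynomials in $1/(1+\zeta)$.
Approximate to within $1/2$ the function equal to $0$ near $X$ and to $-4$ near
$1$, and subtract the value at $\infty$. This gives a rational function $R$,
with its only pole at $-1$, such that
\[
R(\infty)=0,\qquad |R|\le1\ \text{ on }X,\qquad \Re R(1)\le-3 .
\]
For $0<t<1$ define
\[
h_t(z)=(1+z_n)\,(\sqrt t+\xi)^8\,e^{R(\xi/t)},\qquad \xi=1-z_n .
\]
On $\bar\B$ we have $\Re\xi\ge0$ and $|\xi|\le2$. So $h_t$ is holomorphic near
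$\bar\B$, and its only zero in $\bar\B$ is $-e$.

We first check that $h_t\in P_M(\B)$. The function $e^R-1$ is holomorphic on the
closed right half-plane and at $\infty$, where it vanishes. Hence for $k\le3$,
\[
\left|\frac{d^k}{d\xi^k}\bigl(e^{R(\xi/t)}-1\bigr)\right|
\le C_\tau\,t^{-k}\bigl(1+|\xi|/t\bigr)^{-k-1}
=\frac{C_\tau\,t}{(t+|\xi|)^{k+1}} .
\]
Also $|\sqrt t+\xi|^2\le4(t+|\xi|)$, so the $j$th derivative of
$(\sqrt t+\xi)^8$ is $O\bigl((t+|\xi|)^{4-j/2}\bigr)$ for $j\le3$. Since
$4-j/2\ge k+1$ when $j+k\le3$, Leibniz's rule shows that
$(\sqrt t+\xi)^8(e^{R(\xi/t)}-1)$ tends to $0$ in $C^3(\bar\B)$ as $t\to0$. Thus
\[
h_t\to(1+z_n)(1-z_n)^8\qquad\text{in }C^3(\bar\B),
\]
and in particular $|dh_t(-e)|\to2^8$. The limit does not depend on $\tau$.
Consequently there is $M_1(n)$ such that, for each $\tau$ and all sufficiently
small $t$, the function $h_t$ and all its unitary rotations belong to
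$P_{M_1}(\B)$.

Now consider the cap at $z_t=(1-t)e$. For small $t$,
\[
|h_t(z_t)|\le2(\sqrt t+t)^8\exp(-3)<t^4\exp(-1).
\]
If $z\in\B$ and $\xi\notin tE$, then
\[
|h_t(z)|\ge|1+z_n|\,\max(t^4,|\xi|^8)\exp(-1).
\]
At least one of $|1+z_n|$ and $|\xi|$ is $\ge1$, so the right side is at least
$\min(t^4,|1+z_n|)\exp(-1)$. It follows that
\[
S(h_t,z_t)\subset\{z\in\B\st 1-z_n\in tE\}\cup\{z\in\B\st|1+z_n|\le t^4\}.
\]
The slice of $\B$ over $z_n$ has volume $\pi^m(1-|z_n|^2)^m/m!$. In the first
set on the right, $z_n$ ranges over an area at most $4\tau t^2$, and
$1-|z_n|^2\le4t$. The second set has volume $O(t^{4n+4})$. So for all
sufficiently small $t$,
\[
\vol S(h_t,z_t)\le C\tau\,t^{n+1},
\]
with $C$ depending only on $n$.

Rotating, we find that for $M\ge M_1$ and small $\delta$ the set
$\B^0_{M,\delta}$ contains the shell
$0<1-|z|<(\delta/(C\tau))^{1/(n+1)}$. Hence
\[
\liminf_{\delta\searrow0}\frac{\vol(\B^0_{M,\delta})}{\delta^{1/(n+1)}}
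\ge\frac{s(\bndry\B)}{(C\tau)^{1/(n+1)}},
\]
and $\tau$ was arbitrary. \qed

\section{Comments}

\begin{enumerate}

\item The plan of trapping the set between two collars, the slicing of caps by
level sets of $h$, and the use of support functions for the inner collar are all
Barrett's. In [Bar, \S3] the cap volumes are estimated by solving a differential
equation to make $h$ a coordinate, putting the boundary in normal form, passing
to an auxiliary subdomain, and following error terms, first for $n=2$ and then
for $n>2$. Here those steps are replaced by one limit in the space
\eqref{E:poly} and the inequality \eqref{E:slice}. The latter is a form, allowing
linear terms, of the comparison of ellipsoids in [Bar].

\medskip

\item The estimate in [Bar, \S3] is made near a zero of $h$. The step that fails
is the passage from that estimate to the outer collar, because a small sublevel
set may have pieces far from every zero. This suggests a third form of the
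correction: keep (1)--(4) and $\eps=0$, but admit in \eqref{E:def} only points
$z$ within a small fixed distance $r_0(M,\Omega)$ of a zero of $h$. Formula
\eqref{E:main} holds in this form as well. Indeed, (2) and (4) give
$|dh(z)|>1/(2M)$ at such points, and the pairs $(h_p,p+t\nu_p)$ are still
admitted for small $t$, so \eqref{E:collar} persists.

\medskip

\item The inclusions \eqref{E:collar} recover the measure $\sigma$ itself and
not only its total mass: $C_n\delta^{-1/(n+1)}$ times Lebesgue measure on
$\Omega^\eps_{M,\delta}$ converges weakly to $\sigma$.

\medskip

\item In Theorem~\ref{T:main} the number $\eps$ is fixed while $\delta\to0$. We
do not know the fastest rate at which $\eps$ may tend to $0$ with $\delta$
without affecting \eqref{E:main}.

\end{enumerate}

\end{document}
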